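# A short proof that the entropy bound of a trellis is sharp

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *trellis* is a finite piece of the stable and unstable manifolds of some periodic saddles of a surface diffeomorphism. Collins proved that the entropy bound given by a well-formed trellis is the infimum of the topological entropy over the isotopy class relative to the trellis. We give a short proof which never enlarges the trellis by iteration and needs no algorithm on graphs. We make the saddles neutral, build a Markov model from a maximal family of arcs, and make the saddles hyperbolic again. Ruelle's inequality controls the last step. Reducible classes, disconnected branches and tangencies are all allowed.

## 1 Introduction

It has been known since the work of Poincaré and Smale that a transverse homoclinic point forces complicated dynamics. The corresponding forcing problem for periodic orbits on surfaces is solved by Nielsen–Thurston theory. There the least entropy in an isotopy class is the growth rate of the Nielsen numbers [11, 12, 16], and it can be computed from a train track [1, 8].

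Collins developed a parallel theory for trellises [2, 3, 4]. Cutting along the unstable curves gives a map of a topological pair, and the growth rate of its Nielsen numbers is the *Nielsen entropy*. This equals the entropy of the graph representative of the trellis, and is a lower bound for the entropy of the diffeomorphism. The main theorem of [4] says that the bound is sharp. It need not be attained: a planar trellis with a single transverse homoclinic intersection has Nielsen entropy zero.

The only proof we know is that of [4, Section 7], published in [5]. It starts from the graph representative, which is produced by a folding algorithm. It then develops minimal extensions, supertrellises, regular domains and alpha chains, and enlarges the trellis in nine stages while estimating the entropy added by new intersections.

The aim of this paper is to prove the theorem without any of these tools. The difficulty comes from the Lambda lemma, by which an orbit arriving near a stable curve is sent out again along an unstable curve. If the saddles are made *neutral*, the stable curves have a neighbourhood which orbits cannot leave, and the unstable curves have one which they cannot enter. Elementary surface topology then gives a model with no excess entropy, and an arbitrarily small perturbation restores the saddles.

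Several ingredients are borrowed. Cutting and relative Nielsen classes are due to Collins. He also remarks in the introduction to [5] that the bound can be realised if the curves need only be forward and backward invariant; we construct a smooth model of this kind directly and deduce the theorem from it. Slowing down a saddle is a device of Katok [13]. Finite families of arcs closed under iteration appear as Handel's fitted families [10] and Mitchell's bridge classes [14]. Our strips and junctions are those of [1, 8].

In Section 2 we state the theorem. In Section 3 we neutralise the saddles, and in Section 4 we build the model. In Section 5 we count its Nielsen classes, and in Section 6 we perturb it and finish the proof. Standard facts about arcs are listed in Appendix A. Collins also studies the separate question of when the infimum is a minimum [4, Sections 7.3 and 7.5, and the last two assertions of Theorem 7.1]. We neither use nor reprove those results.

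## 2 Trellises and Nielsen Entropy

In this section we recall the definitions and state the theorem. Throughout, $M$ is a compact connected orientable surface, possibly with boundary. Diffeomorphisms are smooth and may reverse orientation. Interiors are taken relative to $M$.

### 2.1 Trellises

**Definition 2.1 (Trellis mapping class).** Let $P$ be a finite invariant set of hyperbolic saddles of a diffeomorphism $f$. A *trellis* for $f$ is a pair $T=(U,S)$, where $U\subset W^u(P)$ and $S\subset W^s(P)$ are finite unions of compact arcs in $M\setminus\partial M$, both containing $P$, with
$$f^{-1}(U)\subset U,\qquad f(S)\subset S .$$
The points of $U\cap S$ are isolated intersections of the two curves, and may be tangencies. The class $([f];T)$ consists of the diffeomorphisms isotopic to $f$ through diffeomorphisms for which $T$ is a trellis.

**Definition 2.2 (Well-formed trellis).** The trellis is *well-formed* if the endpoints of $S$ lie in $U$, the endpoints of $U$ lie outside $S$, and each component of $U\cup f(S)$ meets $P$.

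### 2.2 Nielsen entropy

Let $X$ be the compact surface obtained by cutting $M$ along $U$, and let $Y$ be the closure of $S\setminus U$ in $X$. Any diffeomorphism $F$ with $F^{-1}(U)\subset U$ and $F(S)\subset S$ induces a map of the pair $(X,Y)$, which we also call $F$.

**Definition 2.3 (Nielsen entropy).** Let $q,q'\in X$ be fixed by $F^n$. A *relating family* consists of a set $J\subset[0,1]$ and paths $\alpha_i$ from $F^i(q)$ to $F^i(q')$, indexed modulo $n$, such that $\alpha_i^{-1}(Y)=J$ and $F\circ\alpha_i$ is homotopic to $\alpha_{i+1}$. The homotopy must fix the endpoints and keep the image of $J$ in $Y$.

Points joined by a relating family lie in the same *Nielsen class*. A class is *separated from $Y$* if all its relating families have $J=\varnothing$. Let $N_n(F)$ be the number of such classes with non-zero fixed point index. The *Nielsen entropy* is
$$h_{\rm niel}[f;T]=\limsup_{n\to\infty}\tfrac1n\log^+N_n(f).$$

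The numbers $N_n$ are invariant under homotopy of maps of pairs [2, Section 2; 3].

**Theorem 2.4 (Sharpness of the entropy bound).** *Let $([f];T)$ be a well-formed trellis mapping class and let $\epsilon>0$. Then some $\hat f\in([f];T)$ satisfies*
$$h_{\rm top}(\hat f)<h_{\rm niel}[f;T]+\epsilon .$$

In [4] the classes which are not separated from $Y$ are also counted. This can only increase the right-hand side, so that version follows. Counting orbits instead of points changes $N_n$ by a factor of at most $n$, which has no effect.

### 2.3 Classical results on entropy

Besides the variational principle, we use two classical results.

**Theorem 2.5 (Ruelle's inequality).** *If $\mu$ is an ergodic measure of positive entropy for a diffeomorphism $F$ of $M$, then $h_\mu(F)\le\int\log\|dF\|\,d\mu$ in any Riemannian metric.*

Indeed, entropy is at most the sum of the positive Lyapunov exponents [15]. Applying this to $F^{-1}$ shows that only one of the two exponents is positive.

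**Theorem 2.6 (Nielsen–Thurston).** *Let $\phi$ be a diffeomorphism of a compact connected orientable surface with boundary. Then $\phi$ is isotopic to a diffeomorphism which is a product on a collar of the boundary and has entropy $\limsup\frac1m\log^+N(\phi^m)$, where $N$ is the ordinary Nielsen number.*

This number is the logarithm of the largest dilatation in Thurston's canonical form, or zero if there is no pseudo-Anosov piece [11, 12, 16]. A pseudo-Anosov piece is made smooth by thickening its train-track map [1]; see also [9]. Apart from the trivial cases of the disc and annulus, we need Theorem 2.6 only for invariant subsurfaces which miss the trellis, as occur in reducible classes.

## 3 Neutral Saddles

In this section we deform $f$ to a diffeomorphism $f_0$ whose saddles are neutral, and surround the trellis by two bands.

### 3.1 Slowing the saddles

Prolong the arcs of $U$ and $S$ slightly along the invariant manifolds to sets $U^+$ and $S^+$, creating no new intersections. Do this so that $f^{-1}$ maps $U^+$, and $f$ maps $S^+$, into itself and away from its endpoints. At each point of $P$ choose a small chart $(x,y)$ which meets $U^+$ in the $x$-axis and $S^+$ in the $y$-axis.

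Interpolating between $f$ and its linear part on a small disc is a $C^1$-small isotopy preserving the axes, so it stays in $([f];T)$. After scaling the charts, we may therefore assume that
$$f=L\circ\exp\xi,\qquad \xi=(ax,-by),\qquad a,b>0,$$
on as large a square as we please. Here $\exp$ denotes the time-one map, and $L(x,y)=(\pm x,\pm y)$ takes the chart at $p$ to the chart at $f(p)$.

Let $\psi\ge0$ be a smooth even function with zero set $[-1,1]$. Use a cut-off function to interpolate between $\xi$ outside $[-3,3]^2$ and the field
$$\dot x=x\,(\psi(x)-x^2y^2),\qquad \dot y=-y\,(\psi(y)-x^2y^2) \tag{1}$$
near $[-2,2]^2$. Call the result $\xi_0$. For $0\le s\le1$ put
$$f_s=L\circ\exp\big((1-s)\xi_0+s\xi\big)$$
near $P$, and $f_s=f$ elsewhere.

For $s>0$ the vector field has a hyperbolic saddle at the origin and no other zero on the axes, so $f_s\in([f];T)$. Let $Z$ be the union of the crosses $\{xy=0,\ |x|,|y|\le1\}$ in the charts. Both $\xi_0$ and its derivative vanish on $Z$. Hence $f_0(Z)=Z$, and $df_0=L$ on $Z$.

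### 3.2 Invariant bands

We call a point *recurrent* if both its forward and its backward orbit accumulate on it.

**Lemma 3.1.** *There are closed bands $D$ along $U^+$ and $E$ along $S^+$ such that:*

1. *$f_0(E)\subset E$ and $f_0(E)\cap\partial E\subset\operatorname{int}D$;*
2. *$f_0^{-1}(D)\subset D$ and $f_0^{-1}(D)\cap\partial D\subset\operatorname{int}E$;*
3. *$U\cap E$ consists of one short arc through each point of $U\cap S$, the set $D\cap E$ consists of thin rectangles along these arcs, and $D\cup E$ is a regular neighbourhood of $U\cup S$;*
4. *$Z\subset\operatorname{int}E\cup\operatorname{int}f_0^{-1}(D)$, and $Z$ contains every forward recurrent point of $E$ and every backward recurrent point of $D$.*

*Proof.* Let $E_0$ be the union of the boxes $[-\delta,\delta]\times[-2,2]$, with $\delta$ small. In these boxes (1) gives $\dot x=-x^3y^2$, and the field points strictly inwards on $|y|=2$. So $f_0$ maps $E_0$ into its interior, except at the points $(\pm\delta,0)$, which lie on $U$.

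Each point of $S^+$ outside $E_0$ is moved a definite step towards $E_0$. We can therefore prolong $E_0$ along $S^+$, working outwards and making the band so narrow at each stage that it is mapped into the interior of the part already built. This imposes only upper bounds on the width, so we can also make the band meet $U$ as in 3. This defines $E$.

Exchanging $x$ with $y$ reverses the field (1), so the same construction for $f_0^{-1}$ gives $D$. Take $D$ much thinner than $E$, with $\partial D$ transverse to $\partial E$ and $f_0(\partial E)$. Then 1, 2, 3 and the first part of 4 hold.

A forward recurrent point of $E$ lies in $E_0$. There $|x|$ strictly decreases off the axes, and $|y|$ strictly decreases on the $y$-axis outside $Z$. So the point lies in $Z$. The argument for $D$ is symmetric. $\square$

Define three compact surfaces
$$X_0=M\setminus\operatorname{int}D,\qquad \Sigma=X_0\setminus f_0(\operatorname{int}E),\qquad R=X_0\setminus\operatorname{int}E .$$
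Then $R\subset\Sigma\subset X_0\subset X$, and $X_0$ is a deformation retract of $X$. The arcs of $R\cap\partial E$ are the *stable sides* of $R$, and the arcs of $R\cap\partial D$ are its *unstable sides*.

**Definition 3.2 (Admissible map).** A diffeomorphism is *admissible* if it is isotopic to $f_0$ relative to $E\cup f_0^{-1}(D)$.

An admissible $F$ is homotopic to $f$ as a map of $(X,Y)$, so $N_n(F)=N_n(f)$. By Lemma 3.1,
$$F(X_0)\subset X_0,\qquad F(R)\subset\Sigma\setminus D,\qquad F(E)\cap R=\varnothing . \tag{2}$$
The frontier of $R$ in $\Sigma$ consists of the stable sides. The frontier of $F(R)$ in $\Sigma$ consists of the images of the unstable sides, and we denote it by $C_F$. Both are systems of properly embedded arcs in $\Sigma$.

The next lemma is where the condition on $U\cup f(S)$ does its work.

**Lemma 3.3.** *If $F$ is admissible, each component of $\Sigma$, $R$ or $F(R)$ is $\pi_1$-injective in $X_0$.*

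*Proof.* Since $T$ is well-formed, each component of $M\setminus\Sigma$ meets $P$. Each component of $S$ meets $U$, so the same holds for $M\setminus R$, and hence for $M\setminus F(R)$. A disc in $X_0$ misses $P$. So if its boundary lies in one of the three surfaces, the whole disc does. Now apply Theorem A.3. $\square$

## 4 Markov Models

In this section we choose an admissible map whose dynamics in $R$ is described by a matrix.

### 4.1 Tight cross-cuts

**Definition 4.1 (Cross-cut and pull-back).** A *cross-cut* is a properly embedded arc in $R$ with both endpoints interior to unstable sides. It is *trivial* if it bounds a disc in $R$ together with part of an unstable side. Two cross-cuts are *parallel* if they are isotopic through cross-cuts.

Let $F$ be admissible, and let $\gamma$ be a cross-cut or a stable side. We call $\gamma$ *tight* if it is transverse to $C_F$ and forms no bigon with $C_F$ in $\Sigma$. Its *pull-backs* are the components of $R\cap F^{-1}(\gamma)$.

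By (2), the pull-backs of a tight arc are finitely many cross-cuts. None is trivial, since $F$ would map the disc it cuts off to a bigon.

**Lemma 4.2.** *There are an admissible $F$ and disjoint, non-trivial, pairwise non-parallel cross-cuts $\gamma_1,\dots,\gamma_r$ with the following properties. Let $\Gamma$ consist of the $\gamma_i$ and the stable sides.*

1. *Every arc of $\Gamma$ is tight.*
2. *Every $\gamma_i$ is parallel to a pull-back of an arc of $\Gamma$.*
3. *Every pull-back of an arc of $\Gamma$ is parallel to some $\gamma_i$.*

*Proof.* By Theorem A.1, we can make the stable sides tight by following $f_0$ with an isotopy supported in the interior of $\Sigma$. This gives $F$. The empty family of cross-cuts now satisfies 1 and 2. By Theorem A.2 there is a largest family of disjoint, non-trivial, pairwise non-parallel cross-cuts satisfying 1 and 2.

Suppose a pull-back $c$ is parallel to no $\gamma_i$. Distinct pull-backs are disjoint, so by 2 and Theorem A.2 some cross-cut parallel to $c$ misses all the $\gamma_i$. Among these choose $\gamma$ transverse to $C_F$ with the fewest intersections.

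Suppose $\gamma$ forms a bigon with $C_F$. An arc of $\Gamma$ meeting this bigon would have to enter and leave through its side in $C_F$, contradicting 1. So the bigon misses $\Gamma$, and in particular lies in $R$. Pushing $\gamma$ across an innermost such bigon contradicts the choice of $\gamma$. Thus $\gamma$ is tight and can be added to the family, which is impossible. $\square$

### 4.2 Strips

Let $a_{ij}$ be the number of pull-backs of $\gamma_j$ parallel to $\gamma_i$. Let $\rho$ be the spectral radius of $A=(a_{ij})$, and fix any $\lambda>\max(1,\rho)$.

**Lemma 4.3.** *There are an admissible $G$ and disjoint strips $K_i=[0,w_i]\times[0,1]$ in $R\setminus E$, whose leaves $\{x\}\times[0,1]$ are tight cross-cuts for $G$, such that:*

1. *$R\cap G^{-1}(K_j)$ consists of $a_{ij}$ vertical substrips of each $K_i$. Each is mapped onto a horizontal substrip of $K_j$ by a diagonal affine map which multiplies widths by $\lambda$ and shrinks heights.*
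2. *Every pull-back of a stable side is a leaf.*
3. *These substrips and leaves avoid the vertical sides of the strips, and each strip contains at least one of them.*

*Proof.* The positive vector $w=\sum_{k\ge0}\lambda^{-k}A^k(1,\dots,1)^{\mathsf T}$ satisfies $\sum_ja_{ij}w_j/\lambda<w_i$. Thicken $\gamma_i$ to a thin strip $K_i$. Give it coordinates of width $w_i$ in which $K_i\cap F(R)$ consists of horizontal substrips.

Consider the components of $R\cap F^{-1}(K_j)$, for all $j$, together with the pull-backs of the stable sides. By Theorem A.2, those parallel to $\gamma_i$ lie side by side in a rectangle. An isotopy of $R$, fixed near the stable sides, moves these rectangles into the respective $K_i$. By the choice of $w$, there is room to make each component coming from $K_j$ a vertical substrip of width $w_j/\lambda$, parametrised as in 1, and to make each remaining arc a leaf.

Since $R$ misses $f_0^{-1}(D)$, the isotopy extends over a thin collar to an isotopy of $M$ fixed on $E\cup f_0^{-1}(D)$. Let $h$ be its final map and put $G=F\circ h^{-1}$. Then $C_G=C_F$, so the leaves are tight. $\square$

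Write $K=\bigcup K_i$. Fix a lift $\tilde G$ of $G$ to the universal cover of $X$. The preimage $\tilde X_0$ of $X_0$ is simply connected, so each lifted leaf separates it. By a *lift* of a set we mean a component of its preimage.

**Lemma 4.4 (No cancellation).** *Let $\tilde R$ be a lift of $R$ and $\ell$ a lifted leaf. Then $\tilde R\cap\tilde G^{-1}(\ell)$ is empty or a single leaf. If this leaf separates two points of $\tilde R$, then $\ell$ separates their images in $\tilde X_0$.*

*Proof.* By Lemma 3.3, $\tilde G$ maps $\tilde R$ homeomorphically onto a lift of $G(R)$, which lies in a simply connected lift $\tilde\Sigma$ of $\Sigma$. If $\ell$ meets $\tilde G(\tilde R)$, then $\ell\subset\tilde\Sigma$. Each frontier arc of $\tilde G(\tilde R)$ separates $\tilde\Sigma$, and meets $\ell$ at most once by Theorem A.1. So $\ell$ cannot return to $\tilde G(\tilde R)$ after leaving it, and its preimage in $\tilde R$ is one leaf. The two sides of that leaf in $\tilde R$ are connected, and are mapped to opposite sides of $\ell$. $\square$

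### 4.3 Junctions

A *junction* is a component of the closure of $R\setminus K$. By (2) and Lemma 4.3, its image misses $D$, $K$ and the stable sides. So each junction is mapped into the interior of a junction or into $\operatorname{int}E$, and the latter happens if it has a stable side.

A junction $V$ is *periodic* if $G^k(V)\subset V$ for some least $k\ge1$. It then misses $E$, and its frontier in $X_0$ consists of vertical sides of strips. Let $\mathcal V$ be the union of the periodic junctions, so that $G(\mathcal V)\subset\operatorname{int}\mathcal V$. Choose one junction $V$ from each cycle.

**Lemma 4.5.** *After an isotopy of $G$ supported in $\operatorname{int}\mathcal V$, each chosen junction $V$, of period $k$, satisfies*
$$h_{\rm top}(G^k|_V)=\limsup_{m\to\infty}\tfrac1m\log^+N(G^{km}|_V).$$

*Proof.* We claim that the closure of $V\setminus G^k(V)$ is a collar of the circles of $\partial V\setminus\partial M$. This is clear if $V$ is a disc. Otherwise none of its components is a disc, because junctions are $\pi_1$-injective in $R$, and so $G^k|_V$ is $\pi_1$-injective by Lemma 3.3. Its Euler characteristic is zero, so all its components are annuli. Each annulus has a boundary circle on $G^k(V)$, and exactly half of all their boundary circles lie there. This proves the claim.

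So $G^k|_V$ is isotopic to a diffeomorphism of $V$. By an isotopy supported in $\operatorname{int}V$, we can make $G^k$ equal the model of Theorem 2.6 on a smaller copy of $V$, and make that copy attract the remaining collar. The collar affects neither the entropy nor the Nielsen numbers. $\square$

This change preserves admissibility and Lemmas 4.3 and 4.4. From now on $G$ is fixed.

## 5 Nielsen Classes of the Model

In this section we show that the entropy carried by the strips and junctions is all forced.

**Theorem 5.1 (Entropy of the model).** *Both $\log^+\rho$ and $h_{\rm top}(G|_{\mathcal V})$ are at most $h_{\rm niel}[f;T]$.*

We first describe relating families in the universal cover. Let $q\in R$ be fixed by $G^n$. Choose a lift $q_0$, put $q_i=\tilde G^i(q_0)$, and let $\tau$ be the deck transformation with $q_n=\tau q_0$. By Lemma 3.1 every periodic orbit of $G$ in $M$ lies in $R$ or in $Z$, so $q_i$ lies in a lift $R_i$ of $R$.

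**Lemma 5.2.** *A relating family from $q$ to $q'$ gives connected sets $B_0,\dots,B_n\subset\tilde X_0$ with*
$$B_i\cap R_i\ne\varnothing,\qquad \tilde G(B_i)\subset B_{i+1},\qquad B_n=\tau B_0,$$
*for which one of the following holds:*

(a) *$J=\varnothing$, each $B_i$ is a point, and $B_0$ is a lift of $q'$;*

(b) *each $B_i$ is a lift of $E\cap X_0$.*

*Proof.* Lift $\alpha_i$ to start at $q_i$, and let $z_i$ be its point with parameter $\min(J\cup\{1\})$. Then $z_n=\tau z_0$. By Lemma 3.1(3), each component of $X\setminus Y$ deformation retracts onto the one component of $R$ it contains. So if $J=\varnothing$ and $q'\in R$, then $z_i\in R_i$, and we take $B_i=\{z_i\}$.

Otherwise, let $Y'$ be the union of $Y$ and the preimage of $Z$ in $X$. This set is mapped into itself by $G$, and $\tilde G(z_i)$ and $z_{i+1}$ lie in the same lift of it. By Lemma 3.1(3), each lift of $Y'$ is a tree meeting exactly one lift of $E\cap X_0$. The latter has a stable side in every lift of $X\setminus Y$ whose closure meets the tree. Take $B_i$ to be the lift of $E\cap X_0$ belonging to the tree through $z_i$. $\square$

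In case (b) the sets $B_i$ miss the strips. In both cases, Lemma 4.4 therefore gives the following rule.

> $(*)$ If a leaf separates $q_i$ from $B_i$ and is mapped into a leaf $\ell$, then $\ell$ separates $q_{i+1}$ from $B_{i+1}$. Distinct such leaves are mapped into distinct leaves.

**Lemma 5.3.** $N_n(G)\ge\operatorname{tr}A^n-2r$.

*Proof.* Since $X_0\cap G^{-1}(K)\subset K$, the set $K_j\cap G^{-n}(K_j)$ consists of $(A^n)_{jj}$ vertical substrips, which we call *returning*. Each is stretched affinely across $K_j$ by $G^n$, and contains exactly one fixed point, of index $\pm1$. Let $q$ be the fixed point in a returning substrip which is neither the leftmost nor the rightmost in $K_j$. It suffices to show that every relating family from $q$ has $J=\varnothing$ and $q'=q$.

Let $\tilde K$ be the lift of $K_j$ containing $q_0$, and suppose that $B_0$ misses $\tilde K$. Let $m$ be the finite number of lifts of $K_j$ all of whose leaves separate $q_0$ from $B_0$. Each contains a lifted returning substrip. In addition, the leftmost or rightmost returning substrip of $\tilde K$ separates $q_0$ from $B_0$. By $n$ applications of $(*)$, these $m+1$ substrips are stretched across $m+1$ distinct lifts of $K_j$, all of whose leaves separate $\tau q_0$ from $\tau B_0$. This contradicts the definition of $m$.

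So $B_0$ meets $\tilde K$, and we are in case (a). The leaf through the point $B_n$ lies in $\tau\tilde K$. By Lemma 4.4 it has just one successive preimage in $R_{n-1},\dots,R_0$, and this lies in the returning substrip containing $q_0$. Hence $q'$ lies in the same returning substrip as $q$, and $q'=q$. $\square$

**Lemma 5.4.** *If $V$ is a junction with $G^n(V)\subset V$, then $N_n(G)\ge N(G^n|_V)-2r$.*

*Proof.* Fix a lift $V_0$ of $V$. It is a universal cover of $V$. Let $V_i$ be the lifted junction containing $\tilde G^i(V_0)$. Call a fixed point $q\in V$ of $G^n$ *exceptional* if, with $q_0\in V_0$, some relating family from $q$ has $B_0\not\subset V_0$.

Each ordinary fixed point class of $G^n|_V$ lies in a single Nielsen class of $(X,Y)$, because the iterates of $V$ miss $Y$. If $q$ is not exceptional, every relating family from $q$ is of type (a), and $q_0$ and $B_0$ are fixed by the same lift $\tau^{-1}\tilde G^n$ of $G^n|_V$. So an ordinary class without exceptional points is a whole Nielsen class, separated from $Y$ and with the same index. We show that at most $2r$ ordinary classes contain exceptional points.

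Let $q$ be exceptional. Then $B_i$ misses $V_i$ for every $i$. In case (b) this holds because periodic junctions miss $E$. In case (a), $B_i\subset V_i$ would give $\tau B_0\subset V_n=\tau V_0$. So $B_i$ lies beyond a unique frontier arc $b_i$ of $V_i$, and $b_n=\tau b_0$.

We claim that $b_i$ determines $b_{i+1}$. In the strip adjoining $b_i$, let $c$ be the leaf nearest to $b_i$ which is mapped into a strip or a stable side. It exists by Lemma 4.3(3). The part of the strip from $b_i$ to $c$ is mapped into $V_{i+1}$. Hence $B_i$ lies beyond $c$, and $c$ is mapped into a frontier arc of $V_{i+1}$. By $(*)$, that arc is $b_{i+1}$.

Thus $b_0$ determines $b_n$, and hence $\tau$. By changing the lift $q_0\in V_0$, we may take $b_0$ from a fixed list containing one lift of each of the at most $2r$ frontier arcs of $V$. Points with the same $\tau$ lie in the same ordinary class, which gives the bound. $\square$

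*Proof of Theorem 5.1.* We have $N_n(G)=N_n(f)$. Since $\limsup(\operatorname{tr}A^n)^{1/n}=\rho$, Lemma 5.3 bounds $\log^+\rho$. The entropy of $G$ on the cycle of a junction $V$ of period $k$ is $\frac1kh_{\rm top}(G^k|_V)$, so Lemmas 4.5 and 5.4 bound $h_{\rm top}(G|_{\mathcal V})$. $\square$

## 6 Diffeomorphisms of Nearly Minimal Entropy

In this section we make the saddles hyperbolic again and prove the theorem.

### 6.1 Restoring the saddles

Let $\beta\ge0$ be a smooth function which is positive on $Z$ and supported in a small neighbourhood of $Z$ disjoint from $R$. Define the vector field $\eta=\beta\cdot(x,-y)$ in the charts, and put
$$G_t=G\circ\exp(t\eta).$$
Then $G_t=G$ on $R$, and $G_t\to G$ in the $C^1$ topology as $t\to0$.

**Lemma 6.1.** *$G_t\in([f];T)$ for every $t>0$.*

*Proof.* For $0\le s\le1$, the map $f_s\circ\exp((1-s)t\eta)$ has hyperbolic saddles at $P$. In the charts it preserves the axes. Away from the origin it strictly increases $|x|$ on the $x$-axis and strictly decreases $|y|$ on the $y$-axis. Outside the charts it equals $f$. So $T$ is a trellis for each of these maps, and they join $f$ to $f_0\circ\exp(t\eta)$.

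Now compose the admissible isotopy from $f_0$ to $G$ with $\exp(t\eta)$. During this isotopy the map does not change on $S$ or near $P$, and its inverse does not change on $U$. So $T$ remains a trellis. $\square$

*Proof of Theorem 2.4.* Write $h=h_{\rm niel}[f;T]$. The matrix $A$ does not depend on $\lambda$, so by Theorem 5.1 we may choose $\lambda$ with $\log\lambda<h+\epsilon/2$. Give $M$ a Riemannian metric which is Euclidean in the coordinates on $K$ and near $Z$. We show that $\hat f=G_t$ will do for small $t>0$.

If not, the variational principle gives $t_k\to0$ and ergodic measures $\mu_k$ for $G_{t_k}$ with entropy greater than $h+\epsilon/2$. The set $\mathcal V$ is forward invariant, and $G_{t_k}=G$ has entropy at most $h$ on it. Hence $\mu_k(\mathcal V)=0$. Pass to a subsequence converging weakly to a $G$-invariant measure $\mu$. Then $\mu(\operatorname{int}\mathcal V)=0$, and so $\mu(\mathcal V)=0$, because $G(\mathcal V)\subset\operatorname{int}\mathcal V$.

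Almost every point for $\mu$ is recurrent. A recurrent orbit of $G$ which meets $D\cup E$ lies in $Z$, by Lemma 3.1(4). Any other recurrent orbit which meets a junction lies in $\mathcal V$. So almost every orbit lies in $Z$, where $\|dG\|=1$, or stays in $K$, where $\|dG\|=\lambda$. By Theorem 2.5,
$$h+\tfrac\epsilon2\ \le\ \lim_{k\to\infty}\int\log\|dG_{t_k}\|\,d\mu_k\ =\ \int\log\|dG\|\,d\mu\ \le\ \log\lambda ,$$
contradicting the choice of $\lambda$. $\square$

### 6.2 The infimum

For completeness we recall the opposite inequality for transverse trellises, which is the setting in which graph representatives are defined. The argument is Ivanov's [11], as adapted in [2].

**Corollary 6.2.** *If $T$ is well-formed and transverse, then*
$$\inf\{h_{\rm top}(\hat f):\hat f\in([f];T)\}=h_{\rm niel}[f;T].$$

*Proof.* Let $\hat f\in([f];T)$. Two nearby points on opposite sides of an arc of $S$ follow it into a linearising neighbourhood of $P$, and then leave along opposite unstable branches. So, for small $\delta$, two periodic orbits in $X\setminus Y$ which stay $\delta$-close are joined at every time by short paths missing $Y$. These paths form a relating family.

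Representatives of the classes counted by $N_n(\hat f)$ are therefore $(n,\delta)$-separated in $X$. The projection $X\to M$ is at most two-to-one, so it preserves entropy. Hence $h_{\rm top}(\hat f)\ge h_{\rm niel}[f;T]$, and Theorem 2.4 completes the proof. $\square$

## Appendix A. Arcs in Surfaces

We have used the following standard facts of surface topology; see [6] and [7, Sections 1.2 and 2.3]. A *bigon* between two arcs is an embedded disc bounded by one subarc of each.

**Theorem A.1 (Bigons).** *Take two finite systems of disjoint properly embedded arcs in a compact surface, with no common endpoints. An isotopy supported in the interior makes the first system transverse to the second, with no bigons. If two transverse arcs form no bigon, any two of their lifts to the universal cover meet at most once.*

**Theorem A.2 (Parallel arcs).** *Two disjoint, parallel, non-trivial cross-cuts of $R$ bound a rectangle whose other two sides lie in unstable sides. Families of disjoint, non-trivial, pairwise non-parallel cross-cuts have bounded size. If two such families are parallel term by term, an isotopy of $R$ fixed near the stable sides carries one to the other.*

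**Theorem A.3 (Subsurfaces).** *A compact connected subsurface of an orientable surface is $\pi_1$-injective if it contains every embedded disc whose boundary it contains.*
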